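# A size-independent precision limit for multiparameter estimation with accelerating Unruh–DeWitt detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stationary state of two co-accelerating Unruh–DeWitt detectors, the Unruh temperature $T$ and the initial-state parameter $\Delta_0$ are known to be compatible. However, the relative error in $T$ diverges exponentially when $T$ falls below the level spacing $\omega$. We optimize the same model over the number of detectors, the initial state, the interaction times, ancillas and intermediate control. We prove that every protocol with $M$ intervals of free evolution satisfies $T^2\mathcal F_{TT}\le M[\frac12+CT/(T+\omega)]$, where $\mathcal F$ is the quantum Fisher information matrix and $C$ is an absolute constant. The value $M/2$ is approached at every temperature, even when the initial total-spin weights are estimated simultaneously. The optimal variance per interval is therefore $2T^2[1+O(T/\omega)]$ at low temperature. Two detectors already suffice to remove the exponential divergence, with no loss of precision in $\Delta_0$.

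## I. INTRODUCTION

A quantum sensor is limited by how strongly its state responds to the unknown parameters. The quantum Fisher information matrix (QFIM) measures this response for a given state. Finding the ultimate precision of the sensor requires a further optimization over preparations and interrogation protocols.

Unruh thermometry has been studied in this way for a single detector [3], recently with several unknown parameters [4,5]. Bachain *et al.* [1] considered two detectors in the stationary state of the Benatti–Floreanini master equation [2]. They showed that $T$ and $\Delta_0$ are compatible, with

$$
\mathrm{Var}(T)=\frac{2T^2(1+2\cosh x)^2}{x^2(3+\Delta_0)(2+\cosh x)},\qquad
\mathrm{Var}(\Delta_0)=(3+\Delta_0)(1-\Delta_0),\qquad x=\frac\omega T. \tag{1}
$$

For $N$ collectively coupled probes, two extreme regimes are understood. Latune, Sinayskiy and Petruccione [6] computed the stationary temperature information. Sekatski and Perarnau-Llobet [7] allowed arbitrarily fast control for a total time $t$ and obtained an attainable bound of order $N^2t$. Brady *et al.* [8] extended such bounds to several parameters. These results leave open whether a fixed number of interrogations can yield information that grows with $N$ or $t$. Bounds per interrogation are known for simpler dynamics, including a thermal bosonic mode [9] and pure phase diffusion [10].

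Here we settle this question for the full dissipative model. We prove that, for all $T,\omega>0$ and every number $M$ of evolution intervals,

$$
\boxed{\;\frac12\;\le\;\sup\frac{T^2\mathcal F_{TT}}{M}\;\le\;\frac12+\frac{C\,T}{T+\omega}\;} \tag{2}
$$

where the supremum runs over all $N$ and all protocols. We also extend the compatibility found in Ref. [1] to every $N$ and to finite times. For $N=2$ and $-3<\Delta_0<1$, we improve the low-temperature behavior of Eq. (1) to the jointly achievable values

$$
\mathrm{Var}(T)\le\frac{25\,T^2}{(3+\Delta_0)(1-\Delta_0)},\qquad
\mathrm{Var}(\Delta_0)=(3+\Delta_0)(1-\Delta_0). \tag{3}
$$

Reading a temperature from dephasing is an established idea [11], and $1/2$ is the classical limit for phase diffusion [10]. The main new step is a bound on the information carried by collective emission and absorption that is uniform in $N$, $t$ and the state.

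Sections II and III fix the model and the estimation framework. Section IV proves the upper bound in Eq. (2). Section V proves the lower bound and Eq. (3). Section VI treats noisy channels, and Sec. VII concludes.

## II. THEORETICAL MODEL

We consider $N$ two-level detectors on a common uniformly accelerated trajectory. Their collective spin is $J_a=\frac12\sum_i\tau_a^{(i)}$, with $J_\pm=J_x\pm iJ_y$. The Kossakowski matrix of Refs. [1,2] assigns the rates $2\mathcal W(\omega)$, $2\mathcal W(-\omega)$ and $4\mathcal W(0)$ to $J_-$, $J_+$ and $J_z$. Here $\mathcal W(u)\propto u/(1-e^{-u/T})$ is the Fourier transform of the Wightman function. With $\mathcal D[A]\varrho=A\varrho A^\dagger-\frac12\{A^\dagger A,\varrho\}$, the master equation is

$$
\dot\varrho=-i[\tilde\omega J_z,\varrho]+\gamma\big(\nu\,\mathcal D[J_-]+n\,\mathcal D[J_+]+2k\,\mathcal D[J_z]\big)\varrho, \tag{4}
$$

$$
n=\frac1{e^x-1},\qquad \nu=n+1,\qquad k=\frac1x,\qquad n\le k\le\nu\le(1+x)k .
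$$

The rate $\gamma$ does not depend on $T$, and we set it to 1. Throughout, $C$ denotes absolute constants.

The Lamb shift in $\tilde\omega$ may be kept or neglected. Its thermal part is a constant multiple of $\mathrm{Re}\,\psi(ix/2\pi)-\ln(x/2\pi)$, where $\psi$ is the digamma function. The $x$-derivative of this expression is $O(x^{-1})$ at zero and $O(x^{-3})$ at infinity. We use only the resulting bound

$$
\omega|\partial_T\tilde\omega|\le C/(1+x). \tag{5}
$$

Two symmetries will be needed. First, the projectors $\Pi_j$ on total spin $j$ commute with every $J_a$. The weights $p_j=\mathrm{Tr}\,\varrho\Pi_j$ are therefore conserved, and for $N=2$ one has $p_1=(3+\Delta_0)/4$. Second, the two $J_z$ terms in Eq. (4) commute with the rest of the generator. They produce a rotation about $z$ by a Gaussian angle of mean $\tilde\omega t$ and variance $2kt$.

A *protocol with $M$ intervals* acts on the detectors and an ancilla of any finite dimension. The detectors follow Eq. (4) during $M$ intervals of arbitrary durations. Arbitrary $T$-independent channels, including measurements and feedback, act before, between and after these intervals.

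## III. QUANTUM FISHER INFORMATION MATRIX

The symmetric logarithmic derivatives (SLDs) satisfy $\partial_\alpha\varrho=\frac12\{L_\alpha,\varrho\}$, and $\mathcal F_{\alpha\beta}=\mathrm{Tr}\,L_\alpha\partial_\beta\varrho$. In particular,

$$
\mathcal F_{TT}=\sup_{X=X^\dagger}\frac{|\mathrm{Tr}\,X\partial_T\varrho|^2}{\mathrm{Tr}\,\varrho X^2}. \tag{6}
$$

Locally unbiased estimators obey $\mathrm{Var}(T)\ge1/\mathcal F_{TT}$ in both individual and simultaneous estimation. As usual in local estimation, the protocol may be tuned to the operating point.

Suppose that Hermitian operators $X_\alpha$ satisfy

$$
\mathrm{Tr}\,\varrho X_\alpha=0,\qquad \mathrm{Tr}\,X_\alpha\partial_\beta\varrho=\delta_{\alpha\beta},\qquad \Sigma_{\alpha\beta}:=\mathrm{Tr}\,\varrho X_\alpha X_\beta\in\mathbb R . \tag{7}
$$

By its definition, the Holevo bound is then at most $\mathrm{Tr}\,W\Sigma$ for every weight matrix $W$. The Holevo bound is the asymptotic cost per copy for collective measurements [12], and in this sense we call $\Sigma$ *jointly achievable*.

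We write $|A|^2=A^\dagger A$. We also use the Kadison–Schwarz inequality $|\Psi(A)|^2\le\Psi(|A|^2)$, valid for unital completely positive (CP) maps.

## IV. QFIM FOR ARBITRARY PROBES AND PROTOCOLS

Let $D_a$ be the adjoint of $\mathcal D[J_a]$, and let $P_t=e^{t(\nu D_-+nD_++2kD_z)}$. We write $A\lesssim B$ when $A\le C(1+x)^CB$. The central estimate is

$$
|\mathrm{Tr}\,\varrho\,\partial_nP_t(X)|^2\lesssim\frac1{n\nu}\,\mathrm{Tr}\,\varrho P_t(|X|^2). \tag{8}
$$

It holds for all $N$ and $t$, and for all states $\varrho$ and operators $X$ of the detectors and ancilla. The derivative acts on $n$ and $\nu=n+1$ at fixed $k$. We first prove Eq. (8) for $t\le\tau:=12x$ and then remove this restriction.

### A. Short times

Here $t\lesssim1/\nu$. Since $|X|^2=\sum_j|\Pi_jX|^2$ and $\sum_jp_j=1$, the Cauchy–Schwarz inequality reduces Eq. (8) to the following claim. If $X=\Pi_jX$ and $\mathrm{Tr}\,\varrho P_t(|X|^2)\le1$, then

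$$
|\mathrm{Tr}\,\varrho\,\partial_nP_t(X)|\lesssim\varepsilon:=\sqrt{p_j/(n\nu)} .
$$

We use noncommutative versions of the gradient estimates for diffusion semigroups [15].

*Notation and identities.* Set aside half of the dephasing by defining $\mathcal G=\nu D_-+nD_++kD_z$. Put

$$
\langle A\rangle_s=\mathrm{Tr}\,\varrho\,e^{s\mathcal G}A,\qquad \|A\|_s^2=\langle|A|^2\rangle_s,\qquad \delta_aA=[J_a,A],\qquad \Lambda=j+\nu .
$$

For $A=\Pi_jA$ we have $|\langle A\rangle_s|\le\sqrt{p_j}\|A\|_s$ and $\|J_aA\|_s\le\Lambda\|A\|_s$. All operators whose norms appear below have this form. We drop the index $s$ when it is clear.

The map $e^{rkD_z}$ averages $e^{i\phi\delta_z}$ over a centered Gaussian of variance $kr$. Integration by parts in $\phi$ and Cauchy–Schwarz give

$$
|\delta_ze^{rkD_z}A|^2\le\frac{e^{rkD_z}(|A|^2)}{kr},\qquad
|\langle\delta_zA\rangle_r|\le\sqrt{\frac{p_j}{kr}}\,\|A\|_r . \tag{9}
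$$

The generator obeys the product rule

$$
\mathcal G(BA)=\mathcal G(B)A+B\mathcal G(A)-\nu\,\delta_+B\,\delta_-A-n\,\delta_-B\,\delta_+A-k\,\delta_zB\,\delta_zA. \tag{10}
$$

For an $s$-dependent operator, let $\nabla A=dA/ds+\mathcal GA$. Equation (10) gives

$$
\frac d{ds}\|A\|^2=2\,\mathrm{Re}\langle A^\dagger\nabla A\rangle+\mathcal E(A),\qquad
\mathcal E(A)=\nu\|\delta_-A\|^2+n\|\delta_+A\|^2+k\|\delta_zA\|^2. \tag{11}
$$

Since $\delta_-$ is a derivation, the spin commutation relations yield

$$
[\delta_-,D_-]A=J_z\delta_-A-(\delta_zA)J_-,\qquad
[\delta_-,D_-+D_+]=-2[\delta_-,D_z]=\delta_-\delta_z+\delta_z\delta_- .
$$

We combine these relations, take adjoints to treat $\delta_+$, and move all spin operators to the left. With $\mu=n-k/2$, so that $|\mu|\le\nu$, the result is

$$
\begin{aligned}
[\mathcal G,\delta_-]&=-(J_z-\mu)\delta_-+J_-\delta_z-(1+2\mu)\delta_-\delta_z,\\
[\mathcal G,\delta_+]&=-(J_z+\mu)\delta_++J_+\delta_z+(1+2\mu)\delta_z\delta_+ .
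\end{aligned} \tag{12}
$$

*Estimates for the observable.* Let $X_s=e^{(t-s)\mathcal G}e^{tkD_z}X$, $Y=\delta_-X_s$ and $Z=\delta_zX_s$. Then $\nabla X_s=\nabla Z=0$, and Eqs. (9) and (11) give

$$
\nu\int_0^t\|Y\|^2\le1,\qquad \|Z\|^2\le\frac1{kt},\qquad\int_0^t\mathcal E(Z)\le\frac1{kt}. \tag{13}
$$

Hence

$$
\int_0^t\big(\|Y\|+\|Z\|+\|\delta_+Z\|+\|\delta_-Z\|\big)\,ds\lesssim(n\nu)^{-1/2}. \tag{14}
$$

Because $D_-+D_+=\delta_z-\delta_+\delta_-$, Duhamel's formula reads

$$
\mathrm{Tr}\,\varrho\,\partial_nP_t(X)=\int_0^t\big(\langle Z\rangle_s-g(s)\big)ds,\qquad g(s)=\langle\delta_+Y\rangle_s .
$$

By Eq. (14), it remains to prove $|\int_0^t g|\lesssim\varepsilon$.

From Eq. (12),

$$
\nabla Y=-V+E,\qquad V=J_zY-J_-Z,\qquad E=\mu Y-(1+2\mu)\delta_-Z. \tag{15}
$$

Equation (13) then gives $(\int_0^t\|\nabla Y\|^2)^{1/2}\lesssim\Lambda\nu^{-1/2}+t^{-1/2}$. Define $w(r)=\min(r,1/\Lambda)$. Integrating Eq. (11) against the weight $w(t-r)$, we obtain

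$$
w(t-s)\|Y\|_s^2+\int_s^tw(t-r)\,\mathcal E(Y)\,dr
\le\int_0^t\|Y\|^2+2w(t)\int_0^t\|Y\|\,\|\nabla Y\|\lesssim\frac1\nu. \tag{16}
$$

*Estimate for the state.* For every $A=\Pi_jA$,

$$
|\langle\delta_+A\rangle_s|\lesssim\sqrt{\frac{p_j}{n\,w(s)}}\;\|A\|_s. \tag{17}
$$

To prove this, put $A_r=e^{(s-r)\mathcal G}A$, $f(r)=\langle\delta_+A_r\rangle_r$ and $w=w(s)$. Then $f'=\langle[\mathcal G,\delta_+]A_r\rangle_r$. On $[s-w/2,s]$ we have $\Lambda\le1/w$ and $\nu/\sqrt{kr}\lesssim1/w$. Equations (9) and (12) therefore give

$$
|f|+w|f'|\lesssim\sqrt{p_j}\,\big(\|\delta_+A_r\|_r+\|\delta_zA_r\|_r\big).
$$

Now use $|f(s)|\le\int_{s-w/2}^s(2|f|/w+|f'|)$, together with $\int_0^s\mathcal E(A_r)\,dr\le\|A\|_s^2$ and $n\le k$. This yields Eq. (17).

Combining Eqs. (16) and (17), we find

$$
|g(s)|\lesssim\frac{\varepsilon}{\sqrt{w(s)\,w(t-s)}}. \tag{18}
$$

If $j\le\nu$ or $jt\le4$, then $\Lambda t\lesssim1$. The claim then follows from $\int_0^t[s(t-s)]^{-1/2}ds=\pi$.

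*Large spins.* Assume now that $j>\nu$ and $jt>4$, so that $\Lambda<2j$. Let $I=[1/j,t_1]$ with $t_1=t-1/j$. By Eq. (18), the complement of $I$ contributes $\lesssim\varepsilon$ to $\int g$. On $I$,

$$
|g|\lesssim j\varepsilon,\qquad \|Y\|^2\lesssim\frac j\nu,\qquad\int_I\mathcal E(Y)\lesssim\frac j\nu. \tag{19}
$$

Integrating the first bound directly would lose a factor $jt$. Instead we write $jg=\langle\delta_+V\rangle+\langle\delta_+U\rangle$ with $U=jY-V$. The first term is almost a total derivative, and the second decays backward in time.

For the first term, Eqs. (12) and (15), with $[\delta_z,\delta_+\delta_-]=0$, give

$$
g'=\langle-\delta_+V-J_z\delta_+Y+J_+\delta_zY\rangle .
$$

We also have $\delta_+V=J_z\delta_+Y-J_+Y-2J_zZ-J_-\delta_+Z$ and $\delta_zY=\delta_-Z-Y$. Thus

$$
2\langle\delta_+V\rangle=-g'+\langle J_+\delta_-Z-J_-\delta_+Z-2J_+Y-2J_zZ\rangle .
$$

Equations (14) and (19) imply $|\int_I\langle\delta_+V\rangle|\lesssim j\varepsilon$.

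For the second term, note that $\mathcal GJ_z=-J_+J_--2nJ_z$ and $\mathcal GJ_-=(J_z-n-k/2)J_-$. The product rule gives

$$
\nabla V=-(J_+J_-+J_z^2+2nJ_z)Y+J_zE+(n+k/2)J_-Z+R_0 .
$$

Here $R_0$ collects the last three terms of Eq. (10), so $\|R_0\|^2\le Cj^2\nu[\mathcal E(Y)+\mathcal E(Z)]$. In the sector $j$ one has $J_+J_-+J_z^2=j^2+j+J_z$. It follows that

$$
\nabla U=jU+R,\qquad
\|R\|^2\le Cj^2\nu^2\big(\|Y\|^2+\|Z\|^2\big)+Cj^2\nu\big[\mathcal E(Y)+\mathcal E(Z)\big].
$$

Equations (13) and (19) give $\int_I\|R\|^2\lesssim j^3$ and $\|U\|_{t_1}^2\lesssim j^3/\nu$. By Eq. (11), $\frac d{ds}\|U\|^2\ge j\|U\|^2-\|R\|^2/j$, and so

$$
\|U\|_s^2\le e^{-j(t_1-s)}\|U\|_{t_1}^2+\frac1j\int_s^{t_1}e^{-j(r-s)}\|R\|_r^2\,dr .
$$

Taking square roots and integrating gives

$$
\int_I\|U\|\le\frac2j\|U\|_{t_1}+\frac{\sqrt t}{j}\Big(\int_I\|R\|^2\Big)^{1/2}\lesssim\sqrt{j/\nu}.
$$

Equation (17) now yields $\int_I|\langle\delta_+U\rangle|\lesssim j\varepsilon$. Hence $|\int_Ig|\lesssim\varepsilon$, which proves Eq. (8) for $t\le\tau$.

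### B. Approach to the stationary state

Let $q=e^{-x}$, and let $\pi_j(m)\propto q^m$ be the Gibbs distribution of spin $j$. Consider the channel that removes coherences between different $j$ and replaces each spin-$j$ factor by $\pi_j$, leaving multiplicity spaces and ancilla untouched. Its adjoint $P_\infty$ satisfies $P_tP_\infty=P_\infty P_t=P_\infty$. We show that, for every $N$,

$$
P_\tau-\tfrac14P_\infty\ \text{ is CP}. \tag{20}
$$

A centered Gaussian angle of variance $\sigma^2\ge4$, taken modulo $2\pi$, has density

$$
1+2\sum_{l\ge1}e^{-l^2\sigma^2/2}\cos l\phi\ \ge\ \tfrac12 \tag{21}
$$

relative to the uniform distribution. Since $2k\tau=24$, we may replace the dephasing by a uniform rotation at the cost of a factor $\frac12$. The resulting channel removes all coherences between different $m$ and acts as

$$
|j,m\rangle\langle j',m|\ \mapsto\ \sum_{m'}K_{jj'}(m,m')\,|j,m'\rangle\langle j',m'| .
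$$

A map of this form is CP if the matrix $[K_{jj'}(m,m')]_{j,j'}$ is positive semidefinite for each pair $m,m'$. It therefore suffices to prove

$$
\epsilon_{jj'}:=\left|\frac{K_{jj'}(m,m')}{\sqrt{\pi_j(m')\pi_{j'}(m')}}-\delta_{jj'}\right|\le e^{-4d},\qquad d=\max(|j-j'|,1). \tag{22}
$$

Indeed, the row sums of $\epsilon$ are then below $\frac12$. This gives $[K_{jj'}]\ge\frac12\mathrm{diag}(\pi_j(m'))$ and hence Eq. (20).

Fix $j\le j'$, and put $c=j+j'+1$ and $b=\sqrt{n\nu}$. The case $j=j'=0$ is trivial. Conjugation by $q^{m/2}$ gives $K_{jj'}(m,m')=q^{(m'-m)/2}e^{-\tau H}(m,m')$. The real symmetric matrix $H$ acts on $A=\sum_ma_m|j,m\rangle\langle j',m|$ by

$$
HA=\tfrac12\{\nu J_+J_-+nJ_-J_+,A\}-b\,(J_-AJ_++J_+AJ_-).
$$

For $j=j'$ it has the zero mode $\sqrt{\pi_j}$. Let $\lambda$ be its lowest eigenvalue apart from this mode. We need two lower bounds on $\lambda$.

*First bound: $\lambda\ge cd/2$.* Put $B_1=\sqrt\nu J_-A-\sqrt nAJ_-$ and $B_2=\sqrt\nu AJ_+-\sqrt nJ_+A$. In the Hilbert–Schmidt norm,

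$$
2\,\mathrm{Tr}A^\dagger HA=\|B_1\|^2+\|B_2\|^2,\qquad \|B_2\|^2-\|B_1\|^2=(j'-j)\,c\,\|A\|^2 .
$$

The second identity uses $\nu J_+J_--nJ_-J_+=\mathbf J^2-J_z^2+(\nu+n)J_z$. This proves the bound for $j<j'$.

For $j=j'$, label the coefficients by $l=j+m$. The quadratic form becomes $\sum_{l=1}^{2j}G_l|\sqrt\nu a_l-\sqrt na_{l-1}|^2$, with $G_l=l(c-l)$. The nonzero eigenvalues of $H$ are thus those of $G^{1/2}\Theta G^{1/2}$. Here $G=\mathrm{diag}(G_l)$, and $\Theta$ is tridiagonal with diagonal entries $\nu+n$ and off-diagonal entries $-b$.

The positive vector $\varphi_l=lq^{l/2}$ satisfies $(\Theta\varphi)_l\ge\varphi_l/l$. A symmetric matrix with nonpositive off-diagonal entries is positive semidefinite if it maps some positive vector to a nonnegative one. Hence $\Theta\ge\mathrm{diag}(1/l)$, and by reflection $\Theta\ge\mathrm{diag}(1/(c-l))$. Averaging gives $\Theta\ge\frac c2G^{-1}$, as required.

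*Second bound: $\lambda\ge bd$.* Write $H=bH_0+H_1$, with $H_0=-(D_-+D_+)$. The matrix $H_1$ is diagonal, with entries

$$
(\nu+n-2b)\Big[\tfrac12j(j+1)+\tfrac12j'(j'+1)-m^2\Big]+m\ \ge\ -j .
$$

On the operators considered, $H_0$ is the Casimir operator of the adjoint action. Its eigenvalues are $\ell(\ell+1)$ for $j'-j\le\ell\le j+j'$. The min–max principle gives $\lambda\ge bd(d+1)-j$. The first bound gives $j\le\lambda$, so $\lambda\ge bd$.

*Proof of Eq. (22).* Since $\sum_mq^m\le(2j+1)e^{xj}$, the spectral decomposition of $H$ gives, for $0\le\tau_0\le\tau$,

$$
\epsilon_{jj'}\le(2j'+1)\,e^{xc}\,e^{-\lambda(\tau-\tau_0)}\max_me^{-\tau_0H}(m,m).
$$

For $x\ge1$, take $\tau_0=0$. Then $\epsilon_{jj'}\le e^{2xc-6xcd}\le e^{-4d}$.

For $x<1$, take $\tau_0=x$ and note that $bx>0.95$. Up to signs, the eigenvector components of $H_0$ are Clebsch–Gordan coefficients, which obey

$$
|\langle j,m;j',-m|\ell,0\rangle|^2=\frac{2\ell+1}{2j'+1}\,|\langle j,m;\ell,0|j',m\rangle|^2\le\frac{2\ell+1}{2j'+1}.
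$$

The semigroup $e^{-rH_0}$ has nonnegative entries, so the Trotter formula gives

$$
e^{-xH}(m,m)\le\frac{e^{xj}}{2j'+1}\sum_{\ell\ge0}(2\ell+1)e^{-0.95\,\ell(\ell+1)}\le\frac{2e^{xj}}{2j'+1}.
$$

Using $c+j\le3\lambda$, we find $\epsilon_{jj'}\le2e^{-8\lambda x}\le2e^{-7.6d}\le e^{-4d}$. This completes the proof of Eq. (20).

### C. Arbitrary times

Let $t=r+l\tau$ with $0\le r<\tau$ and integer $l\ge1$. Suppose that $\mathrm{Tr}\,\varrho P_t(|X|^2)\le1$. The operator $P_\infty X$, held fixed at the true $n$, commutes with every $J_a$. We may therefore replace $X$ by $\tilde X=X-P_\infty X$ on the left of Eq. (8).

By Eq. (20), $\mathrm{Tr}\,\varrho P_t(|P_\infty X|^2)\le\mathrm{Tr}\,\varrho P_\infty(|X|^2)\le4$. Hence $\mathrm{Tr}\,\varrho P_t(|\tilde X|^2)\le9$.

Write $P_\tau=\frac14P_\infty+\frac34\Psi$, where $\Psi$ is unital and CP and $P_\infty\Psi=P_\infty$. Then $P_\tau^i\tilde X=(\frac34)^i\Psi^i\tilde X$, so

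$$
|P_\tau^i\tilde X|^2\le(\tfrac34)^{2i}\,\Psi^i(|\tilde X|^2)\le(\tfrac34)^i\,P_\tau^i(|\tilde X|^2).
$$

Differentiate $P_t=P_rP_\tau^l$ one factor at a time. By the short-time result, the term with $i$ factors to the right of the derivative is $\lesssim(n\nu)^{-1/2}(\frac34)^{i/2}$. Summing this geometric series proves Eq. (8) for all $t$.

### D. Temperature estimation with several intervals

Let $\mathcal P$ be the full Heisenberg evolution over one interval. It depends on $T$ through $n$ and through the variance and mean of the rotation angle. Each of these contributes at most $\beta\,[\mathrm{Tr}\,\varrho\,\mathcal P(|X|^2)]^{1/2}$ to $T|\mathrm{Tr}\,\varrho\,\partial_T\mathcal P(X)|$, with $\beta$ as follows.

- **Occupation number.** Since $T\partial_Tn=xn\nu$, Eq. (8) gives $\beta\lesssim x/[2\sinh(x/2)]$. Hence $\beta\le C/(1+x)$.
- **Variance of the angle.** By Cauchy–Schwarz, we may take $\beta^2$ to be the classical Fisher information of the angle about $\ln T$. For a Gaussian with $\sigma^2=2kt\propto T$, this equals $\frac12$.
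- **Mean of the angle.** In the same way, $\beta^2=(Tt\,\partial_T\tilde\omega)^2\mathcal I=\frac14(\omega\,\partial_T\tilde\omega)^2\sigma^4\mathcal I$, where $\mathcal I$ is the location information of the angle modulo $2\pi$. Always $\mathcal I\le\sigma^{-2}$, and for $\sigma^2\ge4$ Eq. (21) gives $\mathcal I\le4\sum_{l\ge1}l^2e^{-l^2\sigma^2}$. Thus $\sigma^4\mathcal I\le C$, and Eq. (5) gives $\beta\le C/(1+x)$.

Adding the three contributions, we obtain

$$
T^2|\mathrm{Tr}\,\varrho\,\partial_T\mathcal P(X)|^2\le Q\,\mathrm{Tr}\,\varrho\,\mathcal P(|X|^2),\qquad Q=\frac12+\frac C{1+x}. \tag{23}
$$

Since $X$ need not be Hermitian, this bounds the right-logarithmic-derivative information of the channel. That quantity is known to obey a chain rule [14], and we include a short proof.

By purification and continuity, take $\varrho=|\chi\rangle\langle\chi|$ with a full-rank detector marginal. There is then an ancilla operator $B$ with $B|\chi\rangle=\mathcal P(X)|\chi\rangle$. Applying Eq. (23) to $X-B$ replaces its right side by $Qv$, where

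$$
v=\mathrm{Tr}\,\varrho\,\big[\mathcal P(|X|^2)-|\mathcal P(X)|^2\big].
$$

Now propagate a final observable $X$ backward through a protocol, and let $v_i$ be this quantity for interval $i$. The Kadison–Schwarz inequality for the intermediate channels makes the sum telescope, so $\sum_iv_i\le\langle X^2\rangle$. Therefore

$$
T^2|\partial_T\langle X\rangle|^2\le Q\Big(\sum_{i=1}^M\sqrt{v_i}\Big)^2\le MQ\,\langle X^2\rangle .
$$

With Eq. (6), this is the upper bound in Eq. (2).

In summary, the temperature information is limited by the number of intervals, however large $N$ and $t$ are. At fixed $T/\omega$, any protocol that reaches the $N^2t$ scaling of Ref. [7] must use at least of order $N^2t$ intervals.

## V. INDIVIDUAL AND SIMULTANEOUS ESTIMATION AT FINITE PROPER TIME

### A. Compatibility

We let the unknown weights $p_j>0$ enter the preparation through

$$
\varrho(0)=K_p\,\varsigma\,K_p,\qquad K_p=\sum_j\sqrt{p_j}\,\Pi_j ,
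$$

where $\varsigma\ge0$ is fixed and $\mathrm{Tr}\,\varsigma\Pi_j=1$. The evolution commutes with multiplication by $K_p$. A variation $\dot p$ therefore has the SLD $\sum_j(\dot p_j/p_j)\Pi_j$ at all times. Since the weights are conserved, it follows that

$$
\mathcal F_{Tp}=0,\qquad(\mathcal F_{pp}^{-1})_{jj'}=p_j\delta_{jj'}-p_jp_{j'}, \tag{24}
$$

with all but one of the weights taken as coordinates. If the state commutes with $\mathbf J^2$, then $L_T$ can be chosen block diagonal and all SLDs commute. This includes the stationary result of Ref. [1].

To treat coherences between sectors, we use the known link between real matrices and compatibility [13]. Work in the frame rotating at the true $\tilde\omega$. Let $\varsigma$ and an observable $O$ be real in the product basis, with $\partial_T\langle O\rangle\ne0$. The evolved state is then real. Define

$$
o_j=\frac{\langle O\Pi_j\rangle}{p_j},\qquad X_T=\frac{O-\sum_jo_j\Pi_j}{\partial_T\langle O\rangle},\qquad X_j=\Pi_j-p_j .
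$$

Since $\langle X_T\Pi_j\rangle=0$ for every $j$, these operators satisfy Eq. (7). The optimal covariance in Eq. (24) is thus jointly achievable with

$$
\mathrm{Var}(T)=\frac{\langle O^2\rangle-\sum_jp_jo_j^2}{(\partial_T\langle O\rangle)^2}\le\frac{\langle O^2\rangle-\langle O\rangle^2}{(\partial_T\langle O\rangle)^2}. \tag{25}
$$

When the Lamb shift is neglected, $O=L_T$ can be chosen real. In that case $\mathcal F^{-1}$ itself is jointly achievable.

### B. Two detectors

Let $|\Psi^-\rangle$ be the singlet and $|gg\rangle$ the ground state. We prepare

$$
\sqrt{1-p}\,|\Psi^-\rangle+\sqrt p\,|gg\rangle,\qquad \Delta_0=4p-3,
$$

and take $O=|\Psi^-\rangle\langle gg|+\mathrm{h.c.}$ Neither component can emit, and every $J_a$ annihilates the singlet. Equation (4) therefore gives

$$
\langle O\rangle=2\sqrt{p(1-p)}\,e^{-u},\qquad u=(n+k)t .
$$

The Lamb shift changes $\langle O\rangle$ only at second order. Moreover, $\langle O^2\rangle\le1$, $\sum_jp_jo_j^2=e^{-2u}$ and $T\partial_Tu=(xn\nu+k)t\ge u$. Equation (25) becomes

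$$
\mathrm{Var}(T)\le\frac{4T^2}{(3+\Delta_0)(1-\Delta_0)}\,\frac{e^{2u}-1}{u^2}.
$$

The choice $u=0.8$ proves Eq. (3). At $\omega/T=10$ and $\Delta_0=-1$, Eq. (3) gives at most $6.25\,T^2$, whereas Eq. (1) gives about $440\,T^2$.

The exponential gain does not require collective measurements. Measuring $O$ on half of the copies and $\mathbf J^2$ on the rest replaces $e^{2u}-1$ by at most $2(e^{2u}+1)$ and doubles $\mathrm{Var}(\Delta_0)$.

The gain does require coherence. If the input commutes with $J_z$, the random rotation acts trivially. Equation (8) then gives $T^2\mathcal F_{TT}\lesssim x^2n\nu$, which is exponentially small at low temperature for every $N$ and $t$.

### C. Many detectors

In each of the $N_s=\lfloor N/2\rfloor+1$ sectors, choose a real unit vector $|g_j\rangle$ with $J_-|g_j\rangle=0$. We prepare $\sum_j\sqrt{p_j}|g_j\rangle$ and evaluate the precision at $p_j=1/N_s$. For fixed $T$ and $u>0$, take

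$$
O=\sum_j|g_{j+h}\rangle\langle g_j|+\mathrm{h.c.},\qquad h=\lfloor N^{3/4}\rfloor,\qquad t=\frac{ux}{h^2}.
$$

Under dephasing alone, as $N\to\infty$,

$$
\langle O\rangle\to2e^{-u},\qquad T\partial_T\langle O\rangle\to-2ue^{-u},\qquad\langle O^2\rangle\to2+2e^{-4u}. \tag{26}
$$

The other terms of Eq. (4) do not change these limits. To see this, let $\varrho_s^\perp$ evolve under emission and absorption only. In each sector, the excitation number $l=j+m$ follows a birth–death chain with stationary solution $q^l$. Initially $\mathrm{Prob}(l)\le q^l$, so this inequality holds at all times.

Now $\|\mathcal D[A]\varrho\|_1\le2\langle(A^\dagger A)^2\rangle^{1/2}$, and $J_\pm J_\mp$ is diagonal with entries at most $N(l+1)$. Hence $\|\mathcal D[J_\pm]\varrho_s^\perp\|_1=O(N)$. By Duhamel's formula, both $\varrho_t^\perp-\varrho(0)$ and $\partial_T\varrho_t^\perp$ are $O(Nt)=O(N^{-1/2})$ in trace norm. The dephased observable $e^{-u}O$ and its $T$-derivative stay bounded. The Lamb shift adds $O(ht)\to0$ to the derivative.

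Inserting Eq. (26) into Eq. (25) gives

$$
\limsup_{N\to\infty}\mathrm{Var}(T)\le2T^2\,\frac{\sinh^2u}{u^2}.
$$

Letting $u\to0$ and repeating the experiment $M$ times proves the lower bound in Eq. (2). By Eq. (24), all the weights are estimated optimally in the same experiment.

## VI. ESTIMATION IN NOISY CHANNELS

The upper bound in Eq. (2) already covers any $T$-independent noise applied before or after the intervals. This includes the Markovian, non-Markovian and correlated channels of Ref. [1].

The gain of Sec. V B also survives such noise, applied after the evolution. The channels commute with rotations about $z$ and multiply the coherence $|gg\rangle\langle\Psi^-|$ by a real factor $\eta$. In the notation of Ref. [1], $\eta=\sqrt{1-s}$ for phase damping and for amplitude damping toward the ground state. For phase flips $\eta=2s-1$, and for correlated telegraph noise $\eta=F(t)$.

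Measuring $O$ at $u=1$ therefore gives, for individual estimation,

$$
\mathrm{Var}(T)\le\frac{4e^2\,T^2}{\eta^2(3+\Delta_0)(1-\Delta_0)} .
$$

Whenever $\eta\ne0$, the relative error stays bounded as $T\to0$.

## VII. CONCLUSION

We have determined the optimal temperature information per evolution interval for any number of co-accelerating detectors. The result is exact as $T/\omega\to0$ and tight up to an absolute factor at all temperatures. Superpositions of non-emitting states approach the low-temperature optimum while leaving the information on the initial weights intact. For two detectors, they improve exponentially on the stationary strategy.

Two limitations remain. First, we have not evaluated $C$, and the exact supremum at finite $T/\omega$ is open. It cannot equal $\frac12$ everywhere, since the stationary value of $T^2\mathcal F_{TT}$ approaches 1 for large $N$ at high temperature [6]. Second, our results concern the master equation of Refs. [1,2], which contains the zero-frequency rate $\mathcal W(0)$. A purely transverse coupling lacks this term. In that case the protocols of Sec. V lose their advantage, and our upper bound is established only for inputs that commute with $J_z$.
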